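\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Global existence for diffusion-electromigration systems]
{A short proof of global existence for diffusion-electromigration systems in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bothe, Fischer, Pierre and Rolland on global weak solutions of the Nernst-Planck-Poisson system, for any number of species, in any dimension, with measurable diffusivities and bounded reactions. The only approximation is a cut-off of the concentration in the drift term. An elementary estimate makes the approximate solutions equicontinuous with values in $L^1$, so that the Arzel\`a-Ascoli theorem gives both their strong convergence and the time continuity of the limit. The proof also covers Lipschitz domains, merely continuous reaction terms and initial data in $L^2$.
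\end{abstract}

\maketitle

\section{Introduction and Main Results}

The aim of this note is to simplify the construction of global weak solutions to the Nernst-Planck-Poisson system (NPP). Its unknowns are the concentrations $c=(c_1,\ldots,c_P)$ of $P$ species with charges $z_i\in\R$, dissolved in a region $\Omega\subset\R^N$, and the electrical potential $\Phi$. The species diffuse, migrate in the field and react, but do not cross the boundary. With the physical constants scaled to one, this reads
\begin{equation}\label{NP}
\left.
\begin{array}{rcll}
\pa_tc_i-\divv\big(d_i(\nabla c_i+z_ic_i\nabla\Phi)\big)&=&f_i(t,x,c)&\text{in }(0,\infty)\times\Omega,\\
\pa_\nu c_i+z_ic_i\pa_\nu\Phi&=&0&\text{on }(0,\infty)\times\pa\Omega,\\
c_i(0)&=&c_i^0&\text{in }\Omega,
\end{array}\right\}
\end{equation}
for $i=1,\ldots,P$. At each time, the potential is generated by the charge density $\rho$:
\begin{equation}\label{P}
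-\Delta\Phi=\rho:=\sum_{i=1}^Pz_ic_i\quad\text{in }\Omega,\qquad \pa_\nu\Phi+\tau\Phi=\xi\quad\text{on }\pa\Omega.
\end{equation}

Early global results for NPP, such as \cite{BHN,GG86,GG96}, restrict the dimension, the species or the data. Existence of global weak solutions for all $N$ and $P$, with large data and unequal diffusivities, is due to Bothe, Fischer, Pierre and Rolland \cite{BFPR}. The only estimate available in this generality comes from the free energy, and one needs a solvable approximation which respects it. Three approaches are close to our subject.
\begin{enumerate}[label=$(\roman*)$]
\item In \cite{BFPR}, the data are smoothed and $\nabla c_i$ is replaced by $\nabla(c_i+\eta c_i^p)$. The resulting quasilinear problem is solved through two further approximations, classical parabolic theory, $L^\infty$-bounds, a uniqueness proof by duality and a fixed-point argument. After the limit $\eta\to0$, continuity in time with values in $L^1$ is proved separately, from renormalized equations with measures on the right-hand side.
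\item In \cite{FS,MW}, which include a fluid flow and concern $N=3$, the Poisson equation is regularized.
\item Models with steric effects have been treated by truncating the diffusion matrix \cite{Hsieh} or by time discretization in entropy variables \cite{HKLL}. There the free energy controls $c$ in $L^2(\Omega)$, which is not the case for NPP.
\end{enumerate}
We know of no proof other than $(i)$ which covers the full result of \cite{BFPR}. {\em We show here that this result follows from the $L^2$-theory of linear equations and a single cut-off.}

Throughout, $\Omega\subset\R^N$, $N\ge1$, is bounded, open and connected, with Lipschitz boundary. We write $Q_T=(0,T)\times\Omega$, $H=W^{1,2}(\Omega)$, $\langle\cdot,\cdot\rangle$ for the pairing of $H'$ with $H$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A superscript $+$ denotes the positive part of a number or vector, or the positive cone of a space. Our hypotheses are the following.
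\begin{enumerate}[label=(H\arabic*)]
\item The $d_i=d_i(t,x)$ are measurable, and for each $T>0$ there are constants with $0<\underline d(T)\le d_i\le\overline d(T)<\infty$ a.e.\ in $Q_T$.
\item The $f_i$ are continuous on $[0,\infty)\times\overline\Omega\times\R_+^P$, $|f_i|\le M$ for some constant $M$, and $f_i(t,x,y)\ge0$ whenever $y_i=0$.
\item $\tau\in L^\infty(\pa\Omega)^+$, $\tau\not\equiv0$, $\xi\in L^2(\pa\Omega)$ and $c_i^0\in L^2(\Omega)^+$.
\end{enumerate}
The arguments $t,x$ of $f_i$ will be omitted.

\begin{theorem}\label{th1}
Assume {\rm(H1)--(H3)}. There is a pair $(c,\Phi)\colon[0,\infty)\to[L^1(\Omega)^+]^P\times H$ with the following properties for every $T>0$ and $i=1,\ldots,P$.
\begin{enumerate}[label=$(\roman*)$]
\item It has the regularity
\begin{align*}
&c_i\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}_{loc}(\Omega)),\\
&\Phi\in L^\infty(0,T;H)\cap L^2(0,T;W^{2,2}_{loc}(\Omega)),\\
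&d_i(\nabla c_i+z_ic_i\nabla\Phi)\in L^1(Q_T)^N.
\end{align*}
\item If $\psi\in C^\infty(\overline{Q_T})$ and $\psi(T)=0$, then
\begin{equation}\label{weak:c}
\int_{Q_T}-c_i\pa_t\psi+d_i(\nabla c_i+z_ic_i\nabla\Phi)\cdot\nabla\psi=\int_\Omega c_i^0\psi(0)+\int_{Q_T}f_i(c)\psi.
\end{equation}
\item If $\ph\in C^\infty(\overline\Omega)$ and $t\ge0$, then
\begin{equation}\label{weak:phi}
\int_\Omega\nabla\Phi(t)\cdot\nabla\ph+\int_{\pa\Omega}(\tau\Phi(t)-\xi)\ph=\int_\Omega\sum_{j=1}^Pz_jc_j(t)\ph.
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{BFPR}, where it is assumed in addition that $\pa\Omega$ is $C^2$, that $f_i$ is $C^1$ in $y$, and that $c^0\in L^p(\Omega)$ for some $p>N/2$.

The proof rests on three observations. First, if $c_i\nabla\Phi$ is replaced by $\min\{c_i,k\}\nabla\Phi$, the nonlinearity grows linearly in $L^2$. The modified system can then be solved directly, with the given rough data.

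Second, the exact free energy is not needed. We use $\mu_i=\log(1+c_i)+z_i\Phi$ in place of the electrochemical potential $\log c_i+z_i\Phi$. Then
\[
\nabla c_i+z_ic_i\nabla\Phi=(1+c_i)\nabla\mu_i-z_i\nabla\Phi,
\]
and the error $z_i\nabla\Phi$ is controlled by the electrical energy. Once adapted to the cut-off, $\mu_i$ is an admissible test function. Neither smoothness nor strict positivity of $c_i$ is required, and the singular term $f_i(c)\log c_i$ never appears.

Third, a suitable distance from $c_i(t)$ to any fixed bounded $v\in H$ grows at most linearly in time. Taking for $v$ a truncation of $c_i(s)$ at a well-chosen earlier time $s$, we obtain compactness in $C([0,T];L^1(\Omega))$. Thus the time continuity of the limit needs no separate proof.

The same construction gives the second result of \cite{BFPR}, on regularity up to the boundary in the physical dimensions.

\begin{theorem}\label{th2}
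Assume moreover that $N\le3$ and $\xi\in L^q(\pa\Omega)$ for some $q>2$. Then the solution in Theorem~\ref{th1} can be chosen such that $c_i\in L^1(0,T;W^{1,\frac32}(\Omega))$ for all $T>0$ and $\Phi\in C([0,\infty);L^r(\Omega))$ for all $r\in[1,6)$.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work.
\begin{enumerate}[label=$(\roman*)$]
\item The computations in Lemma~\ref{lem:grad}, the factorization of the flux in Step~3 of Section~\ref{S3}, and the use of H\"older's inequality in Section~\ref{S4} are adapted from \cite{BFPR}.
\item Free energy estimates and cut-offs are classical for drift-diffusion systems \cite{GG86,GG96}. The cut-off $\min\{\cdot,k\}$ in the drift, with an entropy matched to it, is used by Barrett and S\"uli \cite{BS} for polymer models. Shifting the logarithm is also a common device, usually with a shift that tends to zero; see \cite[Section 2]{MW}. Estimates of $\log(1+|u|)$ for equations with an $L^2$-drift appear in \cite{BOP}.
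\item The test functions in Lemma~\ref{lem:dist} are those of the theory of entropy solutions \cite{B6,BOP,Prignet}, and the time $s$ is selected as the radius is in the Courant-Lebesgue lemma. We have not seen these two devices combined to prove equicontinuity.
\end{enumerate}
No result from these papers is used below. The standard facts on which we rely are stated in the Appendix as (A1)--(A5) and Lemma~\ref{lem:chain}.
\end{remark}

\section{An approximate system}\label{S2}

As $\Omega$ is connected and $\tau\not\equiv0$, the form
\[
a(\phi,\ph)=\int_\Omega\nabla\phi\cdot\nabla\ph+\int_{\pa\Omega}\tau\phi\ph
\]
is a scalar product on $H$ whose norm is equivalent to the usual one. For $u\in L^2(\Omega)^P$, the Riesz theorem gives a unique $\Phi[u]\in H$ with
\begin{equation}\label{app:phi}
a(\Phi[u],\ph)=\int_\Omega\sum_{i=1}^Pz_iu_i\ph+\int_{\pa\Omega}\xi\ph\qquad\text{for all }\ph\in H,
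\end{equation}
and the map $u\mapsto\Phi[u]$ is affine and continuous. For $k\ge1$ and $T>0$, let
\[
m_k(r)=\min\{r^+,k\},\qquad \WW_T=L^2(0,T;H)\cap W^{1,2}(0,T;H').
\]
Elements of $\WW_T$ are identified with their representatives in $C([0,T];L^2(\Omega))$. The approximate problem is to find $c\in\WW_T^P$ such that, for a.e.\ $t$ and all $\ph\in H$,
\begin{equation}\label{app}
\left.
\begin{array}{c}
\displaystyle\langle\pa_tc_i,\ph\rangle+\int_\Omega d_i\big(\nabla c_i+z_im_k(c_i)\nabla\Phi\big)\cdot\nabla\ph=\int_\Omega f_i(c^+)\ph,\\[3mm]
\Phi(t)=\Phi[c(t)],\qquad c_i(0)=c_i^0,\qquad i=1,\ldots,P.
\end{array}\right\}
\end{equation}

\begin{lemma}\label{lem:exist}
Problem \eqref{app} has a solution, and $c_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
For $u\in X:=L^2(Q_T)^P$, define $g_i[u]\in L^2(0,T;H')$ by
\[
\langle g_i[u],\ph\rangle=\int_\Omega f_i(u^+)\ph-d_iz_im_k(u_i)\nabla\Phi[u]\cdot\nabla\ph .
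\]
Then $\|g_i[u](t)\|_{H'}\le C_k(1+\|u(t)\|_2)$. Moreover, $g_i\colon X\to L^2(0,T;H')$ is continuous. Indeed, if $u^n\to u$ in $X$ and a.e., then $\nabla\Phi[u^n]\to\nabla\Phi[u]$ in $L^2(Q_T)$, while $m_k(u_i^n)$ and $f_i((u^n)^+)$ converge a.e.\ and are uniformly bounded.

Let $\TT u\in\WW_T^P$ consist of the solutions of the linear problems (A2) with data $g_i[u]$ and $c_i^0$. By (A1) and (A2), $\TT\colon X\to X$ is continuous and compact. Suppose that $u=\lambda c$ with $c=\TT u$ and $\lambda\in[0,1]$. Testing with $c_i$ and summing over $i$ gives
\[
\frac12\Dt\|c\|_2^2+\underline d(T)\|\nabla c\|_2^2\le C_k(1+\|c\|_2)(\|c\|_2+\|\nabla c\|_2).
\]
The inequalities of Young and Gronwall bound $c$, hence $u$, in $X$ independently of $\lambda$. By (A3), $\TT$ has a fixed point $c$, which solves \eqref{app}.

Now take $\ph=\min\{c_i,0\}$ in \eqref{app}. On $\{c_i<0\}$ we have $m_k(c_i)=0$ and $f_i(c^+)\ge0$. Lemma~\ref{lem:chain} therefore gives $\Dt\|\min\{c_i,0\}\|_2^2\le0$, so $c_i\ge0$.
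\end{proof}

For the rest of this section, $(c,\Phi)$ is such a solution and $\rho=\sum_iz_ic_i$. Constants may depend on $T$ and on the data, {\em but not on $k$}. Define $h_k\in C^2(\R)$ by
\[
h_k''=\frac1{1+m_k},\qquad h_k(0)=h_k'(0)=0.
\]
Then $h_k'$ is Lipschitz. For $r\ge0$ we have $(1+r)^{-1}\le h_k''(r)\le1$, and hence
\begin{equation}\label{hk}
0\le h_k'(r)\le r,\qquad r-1\le(1+r)\log(1+r)-r\le h_k(r)\le r^2/2.
\end{equation}
Put $w_i=1+m_k(c_i)\ge1$ and $\mu_i=h_k'(c_i)+z_i\Phi\in L^2(0,T;H)$. These functions satisfy
\begin{equation}\label{flux}
\nabla\mu_i=\frac{\nabla c_i}{w_i}+z_i\nabla\Phi,\qquad
\nabla c_i+z_im_k(c_i)\nabla\Phi=w_i\nabla\mu_i-z_i\nabla\Phi.
\end{equation}

\begin{lemma}\label{lem:energy}
For all $i$ and all $t\in[0,T]$,
\begin{equation}\label{energy}
\int_\Omega c_i(t)\big(1+\log(1+c_i(t))\big)+\|\Phi(t)\|_H^2+\int_{Q_T}w_i|\nabla\mu_i|^2\le C.
\end{equation}
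\end{lemma}

\begin{proof}
Consider
\[
V(t)=\sum_{i=1}^P\int_\Omega h_k(c_i(t))+\frac12a(\Phi(t),\Phi(t)).
\]
Since $\rho\in W^{1,2}(0,T;H')$ and $\xi$ does not depend on time, \eqref{app:phi} shows that $\Phi\in W^{1,2}(0,T;H)$ and $a(\pa_t\Phi,\Phi)=\langle\pa_t\rho,\Phi\rangle$. By Lemma~\ref{lem:chain}, $V$ is thus absolutely continuous, with $V'=\sum_i\langle\pa_tc_i,\mu_i\rangle$. We take $\ph=\mu_i$ in \eqref{app} and use \eqref{flux}, then Young's inequality, $w_i\ge1$ and \eqref{hk}:
\begin{align*}
V'&=\sum_{i=1}^P\int_\Omega-d_iw_i|\nabla\mu_i|^2+d_iz_i\nabla\Phi\cdot\nabla\mu_i+f_i(c)\mu_i\\
&\le\sum_{i=1}^P\int_\Omega-\frac{d_i}2w_i|\nabla\mu_i|^2+\frac{d_i}2z_i^2|\nabla\Phi|^2+M(c_i+|z_i\Phi|)\\
&\le-\frac{\underline d(T)}2\sum_{i=1}^P\int_\Omega w_i|\nabla\mu_i|^2+C(1+V).
\end{align*}
Also $2V(0)\le\|c^0\|_2^2+a(\Phi[c^0],\Phi[c^0])$. Gronwall's inequality bounds $V$ on $[0,T]$, and integration in time then bounds the last term in \eqref{energy}. The other two terms are at most $C(1+V(t))$ by \eqref{hk}.
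\end{proof}

The next lemma is the source of compactness. We measure distances with the convex $C^1$-function
\[
S(r)=r^2/2\quad\text{if }|r|\le1,\qquad S(r)=|r|-1/2\quad\text{if }|r|>1.
\]
It lies above its tangents at $\pm\ep$, so that
\begin{equation}\label{S}
\ep|r|-\ep^2/2\le S(r)\le|r|\qquad\text{for }r\in\R,\ \ep\in(0,1).
\end{equation}

\begin{lemma}\label{lem:dist}
There is a constant $C_0>0$ such that, for all $L\ge1$,
\begin{equation}\label{trunc}
\int_{Q_T}|\nabla m_L(c_i)|^2\le C_0L^2,
\end{equation}
and such that, for all $v\in H$ with $0\le v\le L$ and all $0\le s\le t\le T$,
\begin{equation}\label{dist}
\int_\Omega S(c_i(t)-v)\le\|c_i(s)-v\|_1+C_0(t-s)\big(L^2+\|\nabla v\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla c_i=w_i(\nabla\mu_i-z_i\nabla\Phi)$, and $1\le w_i\le2L$ on $\{c_i<L\}$. So \eqref{trunc} follows from \eqref{energy}.

For \eqref{dist}, take $\ph=S'(c_i-v)$ in \eqref{app}. Then $|\ph|\le1$, and $\nabla\ph=0$ a.e.\ outside the set $\{|c_i-v|<1\}$. On this set, $\nabla c_i=\nabla\ph+\nabla v$ and $m_k(c_i)\le2L$. With $b=|\nabla v|+2L|z_i||\nabla\Phi|$, it follows that
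\[
\big(\nabla c_i+z_im_k(c_i)\nabla\Phi\big)\cdot\nabla\ph\ge|\nabla\ph|^2-b|\nabla\ph|\ge-b^2/4\qquad\text{a.e.\ in }Q_T.
\]
Lemma~\ref{lem:chain}, applied to $c_i-v$, and the bound on $\Phi$ in \eqref{energy} yield
\[
\Dt\int_\Omega S(c_i-v)\le M|\Omega|+\frac{\overline d(T)}4\int_\Omega b^2\le C_0\big(L^2+\|\nabla v\|_2^2\big).
\]
Integrate over $(s,t)$ and use $S(r)\le|r|$.
\end{proof}

Finally, following \cite{BFPR}, we use the Poisson equation to separate $\nabla c_i$ from the drift. Part $(ii)$ below is needed only for Theorem~\ref{th2}.

\begin{lemma}\label{lem:grad}
\begin{enumerate}[label=$(\roman*)$]
\item For each $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{local}
\int_{Q_T}\Big(\sum_{i=1}^P\frac{|\nabla c_i|^2}{w_i}+\rho^2\Big)\zeta^2\le C(\zeta).
\end{equation}
\item If $N\le3$ and $\xi\in L^q(\pa\Omega)$ with $q>2$, then $\|\sqrt{1+c_i}\|_{L^2(0,T;H)}\le C$.
\end{enumerate}
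\end{lemma}

\begin{proof}
Squaring the first identity in \eqref{flux} and dropping a nonnegative term gives
\begin{equation}\label{square}
\sum_{i=1}^P\frac{|\nabla c_i|^2}{w_i}+2\nabla\rho\cdot\nabla\Phi\le\sum_{i=1}^Pw_i|\nabla\mu_i|^2.
\end{equation}
For a.e.\ $t$ we may take $\ph=\rho\zeta^2$ in \eqref{app:phi}, and we find
\[
2\int_\Omega\zeta^2\nabla\rho\cdot\nabla\Phi=\int_\Omega2\rho^2\zeta^2-4\rho\zeta\nabla\zeta\cdot\nabla\Phi\ge\int_\Omega\rho^2\zeta^2-4|\nabla\zeta|^2|\nabla\Phi|^2.
\]
Thus $(i)$ follows from \eqref{energy} when \eqref{square} is multiplied by $\zeta^2$ and integrated.

For $(ii)$ we may assume $q\le4$. By (A5) and \eqref{energy}, $\xi-\tau\Phi(t)$ is then bounded in $L^q(\pa\Omega)$. Let $y_i=\sqrt{1+c_i}$ and $r=2q/(q-1)<4$, and note that $\|y_i(t)\|_2\le C$. Taking $\ph=\rho$ in \eqref{app:phi}, and using H\"older's inequality and (A5), we get
\[
\int_\Omega\nabla\rho\cdot\nabla\Phi\ge\int_{\pa\Omega}(\xi-\tau\Phi)\rho\ge-C\sum_{i=1}^P\|y_i\|_{L^r(\pa\Omega)}^2\ge-\sum_{i=1}^P\|\nabla y_i\|_2^2-C.
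\]
Since $|\nabla c_i|^2/w_i\ge4|\nabla y_i|^2$, integration of \eqref{square} gives $2\sum_i\int_{Q_T}|\nabla y_i|^2\le C$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{S3}

For $k\in\N$, let $(c^k,\Phi^k)$ solve \eqref{app} with cut-off $m_k$ on the time interval $[0,k]$, and let $w_i^k,\mu_i^k$ be the associated functions. For each $T>0$, the estimates of Section~\ref{S2} hold on $[0,T]$ uniformly in $k\ge T$.

\medskip
\noindent{\bf Step 1: Convergence of $c^k$ in $C([0,T];L^1(\Omega))$.}
Fix $i$ and $T$, write $u_k=c_i^k$ for $k\ge T$, and let $\ep\in(0,1)$. Choose $v^0\in C_c^\infty(\Omega)^+$ with $\|c_i^0-v^0\|_1\le\ep^2$. By \eqref{energy}, we can fix $L\ge\max\{1,\|v^0\|_\infty\}$ so large that
\begin{equation}\label{tail}
\|u_k(s)-m_L(u_k(s))\|_1\le\frac C{\log(1+L)}\le\ep^2\qquad\text{for all }k\text{ and }s\in[0,T].
\end{equation}
Let $R(v)=C_0(L^2+\|\nabla v\|_2^2)$ be the growth rate in \eqref{dist}. By \eqref{trunc}, there is $K$ such that
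\[
\int_0^TR\big(m_L(u_k(s))\big)\,ds\le K\qquad\text{for all }k.
\]
Choose $\theta>0$ with $2\theta R(v^0)\le\ep^2$, and then $\delta\in(0,\theta)$ with $\ep^2\log(1+\theta/\delta)>K$. None of these choices depends on $k$.

We claim that for every $k$ and $t_0\in[0,T]$ there are $s\in[0,t_0]$ and $v\in H$ with
\begin{equation}\label{claim}
0\le v\le L,\qquad\|u_k(s)-v\|_1\le\ep^2,\qquad(t_0+\delta-s)R(v)\le\ep^2.
\end{equation}
If $t_0\le\theta$, take $s=0$ and $v=v^0$. If $t_0>\theta$, take $v=m_L(u_k(s))$, which belongs to $H$ for a.e.\ $s$ and has the first two properties by \eqref{tail}. The third cannot fail for a.e.\ $s\in(0,t_0)$, since this would give
\[
K\ge\int_0^{t_0}\frac{\ep^2\,ds}{t_0+\delta-s}=\ep^2\log\Big(1+\frac{t_0}\delta\Big)>K.
\]
This proves the claim.

For $t\in[t_0,t_0+\delta]\cap[0,T]$, \eqref{dist} and \eqref{claim} give $\int_\Omega S(u_k(t)-v)\le2\ep^2$. By \eqref{S},
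\begin{equation}\label{close}
\|u_k(t)-v\|_1\le\kappa\ep,\qquad\kappa:=2+|\Omega|/2.
\end{equation}
Hence $\|u_k(t)-u_k(t_0)\|_1\le2\kappa\ep$ for these $t$, and the family $(u_k)$ is equicontinuous. Moreover, $v$ lies in the set
\[
\{v\in H:\ 0\le v\le L,\ R(v)\le\ep^2/\delta\},
\]
which does not depend on $k$ or $t_0$ and is relatively compact in $L^1(\Omega)$ by Rellich's theorem. By \eqref{close}, every $u_k(t_0)$ is within $\kappa\ep$ of this set. As $\ep$ is arbitrary, the values $u_k(t_0)$ form a totally bounded subset of $L^1(\Omega)$.

The Arzel\`a-Ascoli theorem and a diagonal argument now give nonnegative functions $c_i\in C([0,\infty);L^1(\Omega))$ and a subsequence along which, for all $i$ and $T$,
\begin{equation}\label{conv:c}
c_i^k\to c_i\quad\text{in }C([0,T];L^1(\Omega))\text{ and a.e.\ in }Q_T.
\end{equation}

\medskip
\noindent{\bf Step 2: Convergence of $\Phi^k$.}
For each $t$, the sequence $\Phi^k(t)$ is bounded in $H$. By \eqref{app:phi} and \eqref{conv:c}, $a(\Phi^k(t),\ph)$ converges for every $\ph$ in the dense subspace $C^\infty(\overline\Omega)$. So $\Phi^k(t)$ has a weak limit $\Phi(t)$ in $H$, and this limit satisfies \eqref{weak:phi}. The map $\Phi\colon[0,T]\to H$ is bounded by \eqref{energy}, and therefore weakly continuous by \eqref{weak:phi} and the continuity of $c$. In particular $\Phi\in L^\infty(0,T;H)$, and dominated convergence in time gives
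\begin{equation}\label{conv:phi}
\nabla\Phi^k\wto\nabla\Phi\quad\text{weakly in }L^2(Q_T).
\end{equation}
By \eqref{local} and Fatou's lemma, $-\Delta\Phi=\sum_iz_ic_i\in L^2((0,T)\times\omega)$ for every open $\omega\Subset\Omega$. Thus $\Phi\in L^2(0,T;W^{2,2}_{loc}(\Omega))$ by (A4).

\medskip
\noindent{\bf Step 3: Convergence of the fluxes.}
Fix $i$ and $T$, and put $\sigma^k=(w_i^k)^{1/2}$ and $\sigma=(1+c_i)^{1/2}$. Then $\sigma^k\to\sigma$ strongly in $L^2(Q_T)$, because
\[
|\sigma^k-\sigma|^2\le|m_k(c_i^k)-c_i|\le|c_i^k-c_i|+(c_i-k)^+.
\]
By \eqref{local} and \eqref{energy}, along a further subsequence,
\begin{align*}
A^k&:=\nabla c_i^k/\sigma^k\wto A&&\text{weakly in }L^2((0,T)\times\omega)\text{ for all }\omega\Subset\Omega,\\
B^k&:=\sigma^k\nabla\mu_i^k\wto B&&\text{weakly in }L^2(Q_T).
\end{align*}
The product of a strongly and a weakly convergent sequence in $L^2$ converges weakly in $L^1$. We can therefore pass to the limit, on each $(0,T)\times\omega$, in the identities $\nabla c_i^k=\sigma^kA^k$ and $B^k=A^k+z_i\sigma^k\nabla\Phi^k$. This gives
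\[
\nabla c_i=\sigma A,\qquad B=A+z_i\sigma\nabla\Phi,
\]
and in particular $c_i\in L^1(0,T;W^{1,1}_{loc}(\Omega))$. For the same reason, by \eqref{flux} and \eqref{conv:phi},
\begin{equation}\label{conv:flux}
\nabla c_i^k+z_im_k(c_i^k)\nabla\Phi^k=\sigma^kB^k-z_i\nabla\Phi^k\wto\sigma B-z_i\nabla\Phi=\nabla c_i+z_ic_i\nabla\Phi
\end{equation}
weakly in $L^1(Q_T)$, on the whole cylinder. Since $d_i$ is bounded, assertion $(i)$ is proved.

\medskip
\noindent{\bf Step 4: The limit equation.}
Let $\psi\in C^\infty(\overline{Q_T})$ with $\psi(T)=0$. Taking $\ph=\psi(t)$ in \eqref{app} and integrating by parts in time, we have
\[
\int_{Q_T}-c_i^k\pa_t\psi+d_i\big(\nabla c_i^k+z_im_k(c_i^k)\nabla\Phi^k\big)\cdot\nabla\psi=\int_\Omega c_i^0\psi(0)+\int_{Q_T}f_i(c^k)\psi.
\]
The left-hand side converges by \eqref{conv:c} and \eqref{conv:flux}, as $d_i\nabla\psi$ is a fixed bounded function. The right-hand side converges by \eqref{conv:c}, (H2) and dominated convergence. The limit is \eqref{weak:c}.\qed

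\section{Proof of Theorem \ref{th2}}\label{S4}

We keep the solution just constructed. By \eqref{conv:c}, $(1+c_i^k)^{1/2}$ converges in $L^2(Q_T)$ to $\sigma=(1+c_i)^{1/2}$. Lemma~\ref{lem:grad}~$(ii)$ and (A5) then show that $\sigma\in L^2(0,T;H)\subset L^2(0,T;L^6(\Omega))$. By H\"older's inequality,
\[
c_i=\sigma^2-1\in L^1(0,T;L^3(\Omega)),\qquad\nabla c_i=2\sigma\nabla\sigma\in L^1(0,T;L^{3/2}(\Omega)).
\]
By Step~2, $\Phi$ is weakly continuous with values in $H$. For $r<6$ the embedding $H\subset L^r(\Omega)$ is compact, so $\Phi\in C([0,\infty);L^r(\Omega))$.\qed

\section{Appendix}

We state the standard results quoted above.
\begin{enumerate}[label=(A\arabic*)]
\item The space $\WW_T$ embeds continuously in $C([0,T];L^2(\Omega))$ and contains $C^1([0,T];H)$ as a dense subspace \cite[Chapter XVIII]{DL}. It embeds compactly in $L^2(Q_T)$ (Aubin-Lions; see \cite[Corollary 4]{Simon}).
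\item (Lions' theorem, \cite[Chapter XVIII]{DL}.) Let $d_i$ satisfy (H1). For $g\in L^2(0,T;H')$ and $u^0\in L^2(\Omega)$, there is a unique $u\in\WW_T$ with $u(0)=u^0$ and
\[
\langle\pa_tu,\ph\rangle+\int_\Omega d_i\nabla u\cdot\nabla\ph=\langle g,\ph\rangle\qquad\text{for a.e.\ $t$ and all }\ph\in H.
\]
The linear map $(g,u^0)\mapsto u\in\WW_T$ is bounded.
\item (Leray-Schauder theorem, \cite[Theorem 11.3]{GT}.) Let $\TT$ be a continuous self-map of a Banach space which sends bounded sets to relatively compact sets. If the solutions of $u=\lambda\TT u$, $\lambda\in[0,1]$, form a bounded set, then $\TT$ has a fixed point.
\item (Interior regularity, \cite[Theorem 8.8]{GT}.) Let $\omega'\Subset\omega\subset\Omega$ be open. If $\phi\in H$ and $\Delta\phi\in L^2(\omega)$, then $\|\phi\|_{W^{2,2}(\omega')}\le C(\|\Delta\phi\|_{L^2(\omega)}+\|\phi\|_H)$.
\item (Sobolev and trace embeddings, \cite[Chapter 2]{Necas}.) Let $N\le3$. The embedding $H\subset L^r(\Omega)$ is continuous for $r\le6$ and compact for $r<6$. The trace map $H\to L^r(\pa\Omega)$ is continuous for $r\le4$ and compact for $r<4$. Consequently, for $r<4$ and $\alpha>0$,
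\[
\|y\|_{L^r(\pa\Omega)}^2\le\alpha\|\nabla y\|_2^2+C_\alpha\|y\|_2^2\qquad\text{for all }y\in H.
\]
\end{enumerate}

The following chain rule is also well known.

\begin{lemma}\label{lem:chain}
Let $G\in C^1(\R)$ have a Lipschitz derivative, and let $u\in\WW_T$. Then $G'(u)\in L^2(0,T;H)$ and, for $0\le s\le t\le T$,
\[
\int_\Omega G(u(t))-\int_\Omega G(u(s))=\int_s^t\langle\pa_tu,G'(u)\rangle.
\]
\end{lemma}

\begin{proof}
The functional $y\mapsto\int_\Omega G(y)$ is $C^1$ on $L^2(\Omega)$ with gradient $G'(y)$, so the identity holds for $u\in C^1([0,T];H)$. In general, take $u_n\in C^1([0,T];H)$ with $u_n\to u$ in $\WW_T$, hence in $C([0,T];L^2(\Omega))$. Since $G'$ is Lipschitz, $G'(u_n)$ is bounded in $L^2(0,T;H)$ and converges to $G'(u)$ in $L^2(Q_T)$. It therefore converges weakly in $L^2(0,T;H)$. As $\pa_tu_n\to\pa_tu$ strongly in $L^2(0,T;H')$, both sides of the identity pass to the limit.
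\end{proof}

\end{document}
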